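\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\Qp}{\mathbf Q_p}
\newcommand{\Zp}{\mathbf Z_p}
\newcommand{\NN}{\mathbf N}
\newcommand{\PP}{\mathbf P^1}
\newcommand{\one}{\mathbf 1}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathscr E}
\newcommand{\RR}{\mathscr R}
\newcommand{\MM}{\mathscr M}
\newcommand{\BB}{\mathrm B}
\newcommand{\Pb}{\overline\Pi}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\LA}{\mathrm{LA}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\wh}{wh}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
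\newtheorem*{thC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\title[Unitary representations of covering groups]{On some unitary representations of $\GL_2(\Qp)$ and of its covering groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite central extension of $\GL_2(\Qp)$ or $\SL_2(\Qp)$. Using $\varphi$-modules over the Robba ring, we show that a genuine locally analytic principal series of $G$, of positive slope and of any non-classical weight, has a nonzero, topologically irreducible and admissible universal unitary completion. We determine all the irreducible locally algebraic representations with this property. The completions are already admissible under one-dimensional elliptic tori, and this is optimal. For $\GL_2(\Qp)$, the restriction of the Berger--Breuil representation $\BB(V)$ to a non-split torus is twice the regular representation.
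\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Introduction}

Let $p$ be a prime, and let $V$ be an absolutely irreducible two-dimensional $p$-adic representation of $\mathrm{Gal}(\overline{\mathbf Q}_p/\Qp)$ which is crystalline over an abelian extension. Berger and Breuil \cite{BB} attach to $V$ a locally algebraic principal series of $\GL_2(\Qp)$. When $V$ is $\varphi$-semi-simple, they prove that its universal unitary completion $\BB(V)$ is nonzero, topologically irreducible and admissible. The hypothesis on $\varphi$ was removed in \cite{Pas} for $p>2$ (see also \cite[\S3]{CDP}), and Colmez \cite{Co1} treated the locally analytic principal series. The $p$-adic Langlands correspondence for $\GL_2(\Qp)$ is built on these results \cite{Co3,CDP}.

For the metaplectic double covers, the theory modulo an odd prime is due to Peskin \cite{Pes} and Witthaus \cite{W1,W2}. Witthaus computes reductions of some unramified locally algebraic principal series, and points out the need for an analogue of \cite{BB}. Such an analogue should not be confined to locally algebraic representations, since a half-integral weight is not algebraic. In this article we extend the theorem to every cover and to arbitrary weights, for all $p$. We also strengthen its conclusion, even for $\GL_2(\Qp)$.

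Let $G$ be a central extension of $\GL_2(\Qp)$ or $\SL_2(\Qp)$ by a finite group $\mu$, possibly trivial. Let $T$ be the inverse image of the diagonal torus and $N$ the upper unipotent subgroup. Let $t$ be the $|\mu|$-th power of a lift of $\mathrm{diag}(p,p^{-1})$, and put $e=2|\mu|$. We call a representation \emph{genuine} if $\mu$ acts by a character which is nontrivial on $\mu\cap G'$, where $G'$ is generated by the conjugates of $N$. Coefficients lie in a finite extension $L$ of $\Qp$, and $\BB(\cdot)$ denotes the universal unitary completion.

Let $\tau$ be an absolutely irreducible finite-dimensional continuous representation of $T$, and $A(\tau)$ its unnormalized locally analytic induction from $TN$ to $G$. Near the identity, $\mathrm{diag}(a,a^{-1})$ acts on $\tau$ by a scalar $a^{-m}$. We call $m\in L$ the \emph{weight}, and $s=-\val(\tau(t))/e$ the \emph{slope}.

\begin{thA}
Suppose that $A(\tau)$ has unitary central character and that $m\notin\NN=\{0,1,2,\dots\}$. Then $\BB(A(\tau))\neq0$ if and only if $s\geq0$. If $s>0$, it is admissible. If moreover $\tau$ is genuine, it is topologically irreducible, even under $TN$.
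\end{thA}

The remaining weights are those of the locally algebraic representations. Fix $k\geq2$ and let $\sigma$ be smooth. The \emph{slopes} of $\sigma\otimes\Sym^{k-2}L^2$ are the numbers $k/2+\val(c)/e$, where $c$ runs, with multiplicity, through the eigenvalues of $t$ on the coinvariants $\sigma_N$. Let $\wh(\sigma)$ be the average dimension of the coinvariants twisted by a nontrivial character of $N$; the average is over $\Qp^\times/\Qp^{\times2}$. Put
\[
\delta(\sigma)=(\text{sum of the slopes})-(k-1)\bigl(\dim\sigma_N-\wh(\sigma)\bigr).
\]

\begin{thB}
Let $\sigma$ be smooth, admissible and absolutely irreducible, and suppose that $\pi=\sigma\otimes\Sym^{k-2}L^2$ has unitary central character.
\begin{itemize}
\item[(i)] If $\delta(\sigma)<0$, or if some slope is negative, then $\BB(\pi)=0$.
\item[(ii)] If $\delta(\sigma)=0$ and no slope is negative, then $\BB(\pi)$ is nonzero, topologically irreducible and admissible.
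\item[(iii)] If $\delta(\sigma)>0$, then $\BB(\pi)$ is nonzero and not admissible.
\end{itemize}
\end{thB}

Principal series have $\delta=0$. We also treat the reducible ones which occur in \cite{BB}, so that the theorem of Berger and Breuil is a special case (Theorem \ref{algmain}). The condition on the slopes is Emerton's necessary condition \cite{Em1}. The Weil representation shows that it is not sufficient (Corollary \ref{weil}).

Admissibility means that the dual is finitely generated over the Iwasawa algebra of a compact open subgroup. One variable is in fact enough.

\begin{thC}
\textup{(i)} Let $\Pi$ be a completion as in Theorem A with $s>0$, or an infinite-dimensional one as in Theorem B(ii). Then $\Pi$ is admissible under a compact subgroup $C$ of $G$ if and only if $\Lie C$ stabilizes no line of $\Qp^2$.

\textup{(ii)} The same holds for $G=\GL_2(\Qp)$ and $\Pi=\BB(V)$, and more generally for every absolutely irreducible, admissible, non-ordinary unitary Banach representation $\Pi$ of this group. If $E\subset\mathrm M_2(\Qp)$ is a quadratic field and $\chi:E^\times\to L^\times$ is a continuous extension of the central character, then
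\[
\Pi|_{E^\times}\otimes\chi^{-1}\simeq\mathcal C^0(E^\times/\Qp^\times,L)^{\oplus2}.
\]
\end{thC}

Thus every such $\chi$ occurs exactly twice in $\BB(V)$. The closest earlier result is Morra's description \cite{Mor} of the restrictions to Cartan subgroups of irreducible mod $p$ representations of $\GL_2(\Qp)$.

For a cover there is no Galois representation to start from. We construct a $\varphi$-module directly from the representation of $G$, and apply Kedlaya's slope filtration theorem. The construction in \S\ref{alg} is modelled on those of Berger \cite{Be2} and Kisin \cite{Kis}. Its Fourier-theoretic input generalizes the use of the intertwining operator in \cite{BB}, and is close to the use of Kirillov models in \cite{KdS,AKS}. The extension in \S\ref{an} is the counterpart of Colmez's trianguline modules, and the arguments with $\psi$ in Lemma \ref{temp}(iii) and \S\ref{anfin} are adapted from \cite{Co2}. The passage from coinvariants to invariants in Lemma \ref{perturb} is inspired by \cite{Em2}.

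We do not classify the admissible quotients of $\BB(\pi)$ in Theorem B(iii). For non-genuine $\tau$, our proof of Theorem A gives irreducibility only up to $N$-fixed vectors; for $\GL_2(\Qp)$ the full statement is in \cite{Co1}.

\subsection{Notation}

Let $\OO$, $\varpi$ and $k_L$ be the integers, a uniformizer and the residue field of $L$, with $\val(p)=1$. Completion commutes with finite extension of scalars, so we enlarge $L$ when convenient, and ``irreducible'' means absolutely irreducible.

The extension $G$ is topological, so it is a $p$-adic Lie group. It splits uniquely over the unipotent subgroups \cite[Appendix I]{MW}. Write $N=\{n(x):x\in\Qp\}$ and $N_0=n(\Zp)$, and let $\overline N$ be the opposite subgroup. Define $\alpha:T\to\Qp^\times$ by $an(x)a^{-1}=n(\alpha(a)x)$, and put $T^+=\alpha^{-1}(\Zp)$. Let $K$ be the inverse image of $\GL_2(\Zp)$ and $w\in K$ a lift of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

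Commutators of lifts of commuting elements lie in $\mu$ and are bimultiplicative. Hence the centre $Z$ of $G$ has finite index in the inverse image $Z'$ of the scalars, and $t$ is central in $T$. We have $t\in G'$, $wtw^{-1}=t^{-1}$ and $\alpha(t)=q$, where $q=p^e$. Put $H=Nt^{\mathbf Z}$ and $H^+=N_0t^{\NN}$. The group $ZH$ is cocompact in $G$. Let $\Gamma$ be a small compact group of lifts of matrices $\mathrm{diag}(a,a^{-1})$. It is central in $T$, and $\alpha$ identifies it with some $1+p^\nu\Zp$. We shrink it when necessary.

The basic theory of smooth representations \cite{BZ} holds for covers \cite{KS}. In particular, an irreducible admissible $\sigma$ has compactly supported coefficients modulo $Z$ if $\sigma_N=0$, and is a quotient of a principal series otherwise.

\section{$\varphi$-modules}

\subsection{Some rings of power series}

This paragraph collects the formulas that we need. The rings are those of \cite[\S2.1]{BB}. Thus $\RR^+$ is the ring of analytic functions on the open unit disc, $\RR$ is the Robba ring, $\EE^+$ and $\EE^\dagger$ are their bounded subrings, and $\EE$ is the completion of the field $\EE^\dagger$ for the Gauss valuation $v$. Let $\OO^\dagger$ be the valuation ring of $\EE^\dagger$. The rings $\RR^+$ and $\RR$ are B\'ezout, $\EE^+$ is principal, and $\RR^\times=\EE^\dagger\setminus\{0\}$. Put $|\sum a_iX^i|_\rho=\sup|a_i|\rho^i$. Its logarithm is convex in $\log\rho$.

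For $\beta\in\Zp\setminus\{0\}$, let $\varphi_\beta$ be the substitution $X\mapsto(1+X)^\beta-1$. Let $\psi_\beta$ be its left inverse which kills $(1+X)^b\varphi_\beta(f)$ for $b\notin\beta\Zp$. For $\rho$ close to $1$, the decomposition $f=\sum_{i<q}X^i\varphi_q(f_i)$ is orthogonal, and
\begin{equation}\label{norms}
|\varphi_qf|_{\rho^{1/q}}=|f|_\rho,\qquad|\psi_qf|_\rho\leq\rho^{-1}|f|_{\rho^{1/q}}.
\end{equation}

We identify $\RR^+$ with the dual of the space $\LA(\Zp)$ of locally analytic functions by $f=\int(1+X)^x\,df$. Then $\varphi_\beta$ is the transpose of $F\mapsto F(\beta x)$, and $\psi_\beta$ is that of $F\mapsto\one_{\beta\Zp}F(x/\beta)$. Put
\[
g^\flat(b)=\mathrm{res}_0\bigl((1+X)^{-b-1}g\,dX\bigr)\qquad(b\in\Zp).
\]
By the theorems of Mahler and Amice, $g\mapsto g^\flat$ identifies $\EE/\EE^+$ with $\mathcal C^0(\Zp)$ and $\RR/\RR^+$ with $\LA(\Zp)$. With $\varepsilon(\beta)=\beta|\beta|$, we have the usual formulas (compare \cite{Co2})
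\begin{equation}\label{flat}
(\varphi_\beta g)^\flat(b)=\varepsilon(\beta)^{-1}\one_{\beta\Zp}(b)g^\flat(b/\beta),\qquad
(\psi_\beta g)^\flat(b)=\varepsilon(\beta)g^\flat(\beta b).
\end{equation}
Also $(fg)^\flat(b)=\int g^\flat(b-x)\,df(x)$ for $f\in\RR^+$ and $g\in\RR$.

The next lemma is due to Kedlaya \cite[Proposition 6.5]{K1}; see also \cite[Lemma 1.3.13]{Kis}.

\begin{lemm}\label{factor}
We have $\GL_d(\RR)=\GL_d(\RR^+)\GL_d(\EE^\dagger)$.
\end{lemm}

\begin{proof}
Let $P$ be invertible on $\rho\leq|X|<1$. After multiplying on the right by a matrix of Laurent polynomials, we may assume $|P-1|_\rho<1$. Successive approximation gives $P=P_+P_-$, where $P_+$ is a series in $X$ and $P_-^{\pm1}$ are series in $X^{-1}$ converging for $|X|\geq\rho$. Then $P_-\in\GL_d(\EE^\dagger)$, and $P_+=PP_-^{-1}$ has entries in $\RR^+$. Its determinant has finitely many zeros. Row reduction over $\RR^+$ makes $P_+$ triangular with polynomial diagonal, and Weierstrass division then makes all its entries polynomials.
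\end{proof}

\subsection{Slopes and tempered elements}

We now relate the slopes of a $\varphi$-module to the growth of the iterates of $\psi$. A \emph{$\varphi$-module} is a finite free $\RR$-module $\Delta$ with a $\varphi_q$-semilinear map $\varphi$ taking a basis to a basis. Its degree is $v(\det\varphi)$, and its slope is its degree divided by its rank. It is \emph{\'etale} if the matrix of $\varphi$ in some basis lies in $\GL_d(\OO^\dagger)$. We then write $\Delta_0$ for the $\OO^\dagger$-span of such a basis. It is \emph{pure} if it becomes \'etale after multiplying $\varphi$ by a scalar, possibly in an extension of $L$.

\begin{theo}[{Kedlaya \cite[\S1, Theorem 1.7.1]{K2}}]\label{ked}
Every $\varphi$-module has a unique filtration by saturated $\varphi$-submodules whose graded pieces are pure, of strictly increasing slopes.
\end{theo}

Our modules carry an action of $T^+$ by $\varphi_{\alpha(a)}$-semilinear maps $\varphi_a$ taking bases to bases, with $\varphi=\varphi_t$. Their left inverses $\psi_a$ are defined as above, and $\psi=\psi_t$. A submodule is \emph{stable} if it is saturated and preserved by all the $\varphi_a$. Since $t$ is central in $T$, uniqueness shows that the steps of the slope filtration are stable.

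For a finite-dimensional representation $(J,u)$ of $T$, the module $\Hom(J,\RR)$ is of this kind, with $(\varphi_af)(\xi)=\varphi_{\alpha(a)}f(u(a)^{-1}\xi)$.

\begin{lemm}\label{stable}
If $\Gamma$ acts on $J$ by scalars, the stable submodules of $\Hom(J,\RR)$ are the $\Hom(J/J',\RR)$ with $J'$ stable under $T$.
\end{lemm}

\begin{proof}
The reduced echelon basis over $\Frac\RR$ of a stable submodule has $\Gamma$-invariant entries. Such a function takes the same value infinitely often on a circle, so it is constant. The submodule is therefore defined over $L$.
\end{proof}

A subset of $\Delta$ is \emph{bounded} if its coordinates converge on a common annulus $\rho_1\leq|X|<1$ and are bounded for each $|\cdot|_\rho$ with $\rho_1\leq\rho<1$. An element $f$ is \emph{tempered} if the $\psi^n((1+X)^bf)$, for $n\geq0$ and $b\in\Zp$, form a bounded set. Tempered elements are preserved by $\EE^+$ and by the $\psi_a$.

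\begin{lemm}\label{temp}
\textup{(i)} If $\Delta$ is \'etale, every bounded set $S$ stable under $\psi$ and $(1+X)^{\Zp}$ lies in a scalar multiple of $\Delta_0$.

\textup{(ii)} If $\Delta$ is pure of positive slope, it has no nonzero tempered element.

\textup{(iii)} If $\Delta\neq0$ is \'etale, it contains a bounded $\OO[[X]]$-module $S\neq0$ with $\psi(S)=S$.
\end{lemm}

\begin{proof}
Let $P$ be the matrix of $\varphi$ in a basis of $\Delta_0$. By convexity, $|P^{\pm1}|_\rho\leq\rho^{-C_0}$ on some interval $[\rho_0,1)$. By \eqref{norms},
\[
|\varphi f|_{\rho^{1/q}}\leq\rho^{-C_0/q}|f|_\rho,\qquad|\psi f|_\rho\leq\rho^{-1-C_0/q}|f|_{\rho^{1/q}}.
\]
Fix $\rho$ near $1$. For $f\in S$, the identity $f=\sum_{0\leq b<q^n}(1+X)^b\varphi^n\psi^n((1+X)^{-b}f)$ gives $|f|_{\rho^{1/q^n}}\leq\rho^{-C_0}\sup_S|\cdot|_\rho$. Letting $n\to\infty$ proves (i). In (ii), the same estimate has an additional factor $|c|^n$ with $|c|<1$, so $f=0$.

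For (iii), let $S_1$ be the set of $f$ with $|f|_\rho\leq\rho^{-i}$ on $[\rho_0,1)$, where $i$ is a large integer. It is a $\psi$-stable $\OO[[X]]$-module, compact for coefficientwise convergence. On $S_1$ this topology is defined by any $|\cdot|_\rho$ with $\rho_0<\rho<1$, so $\psi$ is continuous. The reduction of $S_1$ in $\Delta_0/\varpi$ contains $X^ik_L[[X]]^d$, which is $\varphi$-stable. Hence so does the reduction of each $\psi^n(S_1)$. By compactness, $S=\bigcap_n\psi^n(S_1)$ is nonzero and $\psi(S)=S$.
\end{proof}

\section{Unitary representations of $G$}

\subsection{Universal completions}

We recall here the description of the dual of a completion, and give a criterion for non-admissibility. From now on $Z$ acts by a unitary character.

Let $A$ be a finitely generated locally algebraic representation, with its finest locally convex topology, or some $A(\tau)$. There is a bounded $\OO$-submodule $A_0$ such that $\Theta=\OO[G]A_0$ is open. In the first case take $A_0$ of finite type; for the second see \S\ref{anmod}. Then $\BB(A)$ is the Hausdorff completion with respect to $\Theta$ \cite[\S1]{Em1}. By Banach--Steinhaus, its dual consists of the \emph{bounded forms}: the continuous $\ell$ whose coefficients $g\mapsto\ell(gv)$ are bounded on $G$. As $ZH$ is cocompact, it is enough to check boundedness on $H$. The same applies to vanishing at infinity modulo $Z$.

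For a unitary Banach representation $\Pi$, let $\Pb$ be the reduction of an invariant unit ball, and $M$ the unit ball of $\Pi^*$. We say that $\Pi$ is \emph{$C$-admissible}, for $C$ compact, if $\Pi^*$ is finitely generated over the noetherian ring $L\otimes\OO[[C]]$. Equivalently, $\Pb$ has finite-dimensional invariants under an open pro-$p$ subgroup of $C$ \cite{ST}. Admissible means $K$-admissible.

\begin{lemm}\label{decay}
If $\Pi$ is admissible and the coefficients of $\ell\in\Pi^*$ vanish at infinity modulo $Z$, then $\ell=0$.
\end{lemm}

\begin{proof}
Let $\Pi_1$ be the closure of the space of these coefficients for the sup norm. It is admissible, since $\Pi_1^*\subset\Pi^*$. If it is nonzero, its reduction contains a nonzero function with compact support modulo $Z$. Infinitely many translates of this function are supported in pairwise disjoint right $K$-stable sets. The $K$-span of each contains a nonzero vector fixed by a given open pro-$p$ subgroup of $K$. This contradicts admissibility.
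\end{proof}

\subsection{Admissibility and elliptic tori}\label{tori}

This paragraph turns a finiteness property under $N_0$ into admissibility under elliptic tori. The reason is that such a torus acts near each point of $\PP=\PP(\Qp)$ almost by translations.

\begin{defi}
We say that $\Pi$ has \emph{finite rank} if, for some invariant unit ball, $\Pb$ is finitely generated under $G$ and each finite subset of $\Pb$ lies in an $H^+$-stable, $N_0$-admissible subspace.
\end{defi}

Assume this. Choose a finite-dimensional $KZ'$-stable subspace $W$ generating $\Pb$. A \emph{disc} is a subset $g\Zp$ of $\PP$, with $g\in G$ acting by homographies. The space $gW$ depends only on the vertex $gKZ'$ of the Bruhat--Tits tree, hence only on $g\Zp$. For a disc $D$ put
\[
\Pb_D=\sum_{g\Zp\subset D}gW.
\]
For an admissible smooth $k_L$-representation $Q$ of a group $C\simeq\Zp$, put $\rk_CQ=\dim Q^C-\dim Q_C$. This is the rank of its dual over $k_L[[C]]$. It is additive, vanishes exactly when $Q$ is finite, and is multiplied by the index on restriction to an open subgroup. The space $\Pb_{\Zp}$ is finitely generated under $H^+$, so we may put $d=\rk_{N_0}\Pb_{\Zp}$.

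\begin{lemm}\label{perturb}
Let $h\in G$ topologically generate a group $C\simeq\Zp$. If all the $h_i=t^{-i}h^{q^i}t^i$, for $i\geq0$, lie in a sufficiently small neighbourhood of $n(1)$, then $\Zp$ is an orbit of $C$, and $\Pb_{\Zp}$ is $C$-admissible of rank $d$.
\end{lemm}

\begin{proof}
Write $X=n(1)-1$ and $Y=h-1$. Let $W_j$ be the sum of the $gW$ with $g\Zp\subset\Zp$ of radius at least $q^{-j}$. It is finite-dimensional. Choose $j_0$ such that $X$ is surjective on $Q=\Pb_{\Zp}/W_{j_0}$, so that $\dim Q[X]=d$. Put $Q_j=W_{j_0+j}/W_{j_0}$, and choose $l$ with $Q_1\subset XQ_l$ and $Q[X]\subset Q_l$. We require that each $h_i$ preserve $\Zp$ and act like $n(1)$ on $\Zp/q\Zp$ and on $Q_l$.

By induction, $C$ is transitive on every $\Zp/q^i\Zp$. The map $t^i:Q\to Q/Q_i$ intertwines $h_i$ and $h^{q^i}$, and the $C$-translates of $t^iQ_j$ span $Q_{i+j}/Q_i$. Hence $Q_{i+1}\subset Q_i+YQ_{i+l}$, and so $Q_i\subset YQ_{i+l}$ for all $i$. Thus $Y$ is surjective on $Q$, and $Q_{i+l}/Y$ is a quotient of $Q_l/(h_i-1)=Q_l/X$. Therefore
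\[
d=\dim Q_l[Y]\leq\dim Q_{i+l}[Y]=\dim Q_{i+l}/Y\leq\dim Q_l/X=d.
\]
Letting $i\to\infty$ gives $\dim Q[Y]=d$.
\end{proof}

\begin{prop}\label{adm}
Let $\Pi$ be infinite-dimensional and of finite rank.
\begin{itemize}
\item[(i)] It is $C$-admissible if and only if $\Lie C$ stabilizes no line of $\Qp^2$. In particular it is admissible.
\item[(ii)] For every partition of $\PP$ into discs, $\bigoplus_D\Pb_D\to\Pb$ has finite kernel and cokernel.
\end{itemize}
\end{prop}

\begin{proof}
The cokernel in (ii) is finite, since only finitely many vertices are omitted. The same holds for a partition of a disc.

If $\Lie C$ stabilizes no line, it contains an element $\mathfrak x$ with no rational eigenline. We may assume $C=\exp(\Zp\mathfrak x)$ with $\mathfrak x$ small. This group acts freely on $\PP$. For $g\in K$, the upper right entry $b(g)$ of $g^{-1}\mathfrak xg$ is nonzero. Decomposing elements near $1$ in $NT\overline N$, we find, uniformly in $g\in K$,
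\begin{equation}\label{limit}
t^{-i}g^{-1}\exp\bigl(q^ix\,\mathfrak x/b(g)\bigr)gt^i\longrightarrow n(x)\qquad(i\to\infty).
\end{equation}
The discs $gq^i\Zp$, for $g\in K$, form a partition $\mathcal P_i$ of $\PP$. By Lemma \ref{perturb}, for large $i$ each $D\in\mathcal P_i$ is an orbit of an open subgroup $C_D$ of $C$, and $\Pb_D$ is $C_D$-admissible of rank $d$. Hence $\Pb$ is $C$-admissible.

Conversely, suppose that $\Lie C$ stabilizes a line and that $\Pi$ is $C$-admissible. Then $\Pb^{T_1N_0}$ is finite-dimensional for every open pro-$p$ subgroup $T_1$ of $T$. The spaces $t^i\Pb^{T_1N_0}$, for $i\in\mathbf Z$, increase, have constant dimension, and have union $\Pb^{T_1}$. So they coincide and are fixed by $N$. Shrinking $T_1$, we see that $G'$ acts trivially on $\Pb$. As $ZG'$ has finite index, $\Pb$ is finite, a contradiction.

It remains to treat the kernel in (ii). For a disc $D\subset\Zp$ and a small open $N_1\subset N_0$, conjugation by $TN$ gives $\rk_{N_1}\Pb_D=d\cdot\#(N_1\backslash D)$. By additivity, the kernel is finite for a partition of $\Zp$, hence for any finite family of disjoint discs lying in a common disc. This applies to $\mathcal P_i$ with one disc $D_1$ removed. So the kernel $Q$ attached to $\mathcal P_i$ maps to $\Pb_{D_1}$ with finite kernel. For a small open $C'\subset C$ we obtain
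\[
0\leq d-\frac{\rk_C\Pb}{\#(C\backslash\PP)}=\frac{\rk_{C'}Q}{\#(C'\backslash\PP)}\leq\frac{d}{[C:C_{D_1}]}.
\]
The last term tends to $0$ with $i\to\infty$, and the second does not depend on $i$. Hence $Q$ is finite for all large $i$. Any partition is refined by some $\mathcal P_i$, so (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem C(ii)]
Recall that \emph{ordinary} means a subquotient of the continuous induction of a unitary character, and that $\BB(V)$ is not ordinary. For $\Pi$ as in the statement, $\Pb$ has finite length and Colmez's functor sends $\Pi$ to a representation of dimension $2$ \cite[Theorem 1.1]{CDP}. The dual of $\Pb_{\Zp}$ is finitely generated over $k_L[[N_0]]$, and its rank is that dimension \cite[Ch.~IV]{Co3}, \cite{Em2}. Thus $\Pi$ has finite rank with $d=2$, and Proposition \ref{adm} applies.

We first check that $(\Pi^*)^N=0$. The images of the $t^{-i}\Pb_{\Zp}$ in $\Pb_N$ increase, exhaust it, and have constant finite dimension. So $\Pb_N$, and hence $(\Pi^*)^N$, is finite-dimensional. A $T$-eigenvector in the latter would make $\Pi$ ordinary.

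Twist by $\chi^{-1}$, so that $P=E^\times/\Qp^\times$ acts. This group is simply transitive on $\PP$. Choose as above a disc $D$ which is an orbit of an open subgroup $C\simeq\Zp$ of $P$, with $\rk_C\Pb_D=2$. The map $\mathrm{Ind}_C^P\Pb_D\to\Pb$ has finite kernel and cokernel. Let $\Lambda$ be the localization of $\OO[[C]]$ at $(\varpi)$. Then $\Lambda\otimes M/\varpi$ is free of rank $2$ over $\Lambda\otimes\OO[[P]]/\varpi$. Since $M$ has no $\varpi$-torsion, Nakayama's lemma shows that $\Lambda\otimes M$ is free of rank $2$ over $\Lambda\otimes\OO[[P]]$.

Now $L\otimes\OO[[P]]$ is a finite product of principal domains. It remains to show that $\Pi^*$ has no torsion. A torsion element $\ell$ spans a finite-dimensional $C$-module, so $\|\ell\circ c-\ell\|\to0$ as $c\to1$. By \eqref{limit}, every weak limit point of the $\ell\circ gt^i$, with $g\in K$ and $i\to\infty$, is $N$-invariant, hence zero. By weak compactness and the Cartan decomposition, the coefficients of $\ell$ vanish at infinity. Lemma \ref{decay} gives $\ell=0$. So $\Pi^*$ is free of rank $2$, and we conclude by duality \cite{ST}.
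\end{proof}

\section{Locally algebraic representations}\label{alg}

\subsection{The $\varphi$-module of $\pi$}

In this paragraph we interpret $\delta$ as a degree. Fix $k\geq2$ and a character $\eta:\Qp\to\overline L^\times$ with kernel $\Zp$. For $y\in\Qp$, let $\sigma_y$ be the coinvariants of $\overline L\otimes\sigma$ for the character $n(x)\mapsto\eta(xy)$. These functors are exact, and a vector whose image in every $\sigma_y$ is zero is itself zero \cite{BZ}. The definition of $\delta$ makes sense for representations of $TN$, and it is additive.

Let $I(\tau)$ be the smooth induction of an irreducible smooth $\tau$. By $F\mapsto F(wn(-x))$, the kernel $I(\tau)_c$ of evaluation at $1$ becomes $\mathcal C_c^\infty(\Qp,\tau)$, with the action
\begin{equation}\label{action}
(n(b)F)(x)=F(x-b),\qquad(aF)(x)=u(a)F(x/\alpha(a)),
\end{equation}
where $u(a)=\tau(waw^{-1})$. Hence $I(\tau)_N$ has two irreducible constituents of dimension $\dim\tau$, whose slopes add up to $k-1$. Also $\dim I(\tau)_y=\dim\tau$ for $y\neq0$, so $\delta(I(\tau))=0$. By evaluation at $1$, every nonzero subrepresentation has nonzero coinvariants.

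Let $\sigma\neq0$ be a quotient of $I(\tau)$. The monoid $T^+$ acts on $\sigma^{N_0}$ by $U_a=\sum_{b\in\Zp/\alpha(a)}n(b)a$. Formula \eqref{action} shows that $U_t$ is locally finite. The kernel of the surjection $\sigma^{N_0}\to\sigma_N$ is its locally nilpotent part. So the part $J$ on which $U_t$ is invertible maps isomorphically to $\sigma_N$, and $U$ extends to an action of $T$ on $J$. The definition of $U_a$ shows that
\[
\Phi:\mathcal C_c^\infty(\Qp,J)\to\sigma,\qquad\one_{b+\alpha(a)\Zp}U_a\xi\mapsto n(b)a\xi
\]
is well defined and $TN$-equivariant. For $I(\tau)$, its image contains $I(\tau)_c$ and surjects onto $I(\tau)_N$. Hence $\Phi$ is surjective, for $I(\tau)$ and then for $\sigma$. In particular, if $\sigma\neq I(\tau)$, then $J$ is irreducible. For $T$-stable $J'\subset J$, put $\sigma(J')=\Phi(\mathcal C_c^\infty(\Qp,J'))$.

Let $\pi=\sigma\otimes\Sym^{k-2}L^2$, the second factor being realized on polynomials as in \cite{BB}. Then $\Phi$ presents $\pi$ as a quotient of the compactly supported, locally polynomial functions $\Qp\to J$ of degree at most $k-2$. The action is \eqref{action}, with $u(a)=a_1^{k-2}U_a$ for $a$ above $\mathrm{diag}(a_1,a_2)$. The valuations of the eigenvalues of $u(t)$ are $e$ times the slopes. Let $\pi^+$ be the image of the functions supported on $\Zp$. It is $H^+$-stable, and $\pi=\bigcup t^{-n}\pi^+$.

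\begin{defi}
Let $\MM\subset\Hom(J,\RR^+)$ be the module of distributions whose restriction to locally polynomial functions of degree at most $k-2$ factors through $\pi^+$. Put $\Delta(\pi)=\RR\otimes_{\RR^+}\MM$.
\end{defi}

For $\zeta$ a $p$-power root of unity, let $J(\zeta)$ be the set of $\xi\in\overline L\otimes J$ with $\Phi(\one_{\Zp}\zeta^x\xi)=0$. Note that $J(1)=0$. Decomposing under $N_0$, we see that $f\in\MM$ if and only if
\[
f(\xi)\text{ vanishes to order at least $k-1$ at $\zeta-1$, for all $\zeta$ and all }\xi\in J(\zeta).
\]
The module $\MM$ is closed and contains $\log(1+X)^{k-1}\Hom(J,\RR^+)$. So it is free of rank $\dim J$ \cite[Th\'eor\`eme 4.10]{Be1}, and its localizations are given by the displayed conditions. It is stable under $\psi$, which is the transpose of $t$.

\begin{prop}\label{degree}
The $\varphi_a$ preserve $\Delta(\pi)$ and take bases to bases. The quotients of $\Delta(\pi)$ by stable submodules are its images in the $\Hom(J',\RR)$, for $T$-stable $J'\subset J$. Such a quotient has degree $-e\,\delta(\sigma(J'))$.
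\end{prop}

\begin{proof}
The Fourier transform $\widehat F(y)=\int F(x)\eta(xy)\,dx$ identifies $\mathcal C_c^\infty(\Qp,J)_y$ with $\overline L\otimes J$. Let $J_y$ be the kernel of the resulting surjection onto $\sigma_y$. Then $\Phi(F)=0$ if and only if $\widehat F(y)\in J_y$ for all $y$. Equivariance gives $J_y=u(a)J_{\alpha(a)y}$. We may assume that $\Gamma$ acts on $J$ by scalars. Then $J_y$ is constant on $y+\Zp$ when $\val(y)\leq-\nu$, and equals $J(\eta(-y))$. Consequently
\begin{equation}\label{equiv}
J(\zeta)=u(a)J(\zeta^{\alpha(a)})\quad\text{if $a\in T^+$ and $\zeta^{\alpha(a)}$ has order at least $p^\nu$.}
\end{equation}
Thus $\MM$ and $\RR^+\varphi_a(\MM)$ agree away from finitely many points. This proves the first assertion, and Lemma \ref{stable} gives the second.

The image in $\Hom(J',\RR)$ is defined by the spaces $J(\zeta)\cap J'$, so it is the module attached in the same way to $\sigma(J')$. We may therefore write the degree computation for $J'=J$. Let $\lambda\in\RR^+$ be the determinant of a basis of $\MM$. Its zeros are the $\zeta-1$, with orders $(k-1)\dim J(\zeta)$. The degree is $-\val\det u(t)+\deg\lambda$, where $\deg\lambda=v(\varphi_q(\lambda)/\lambda)$.

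This last function is additive, zero on $\RR^\times$, and invariant under the $\varphi_\beta$ with $\beta\in\Zp^\times$. Consider the product of the $\varphi_\beta(\lambda)$ over $\Zp^\times/(1+p^\nu\Zp)$. By \eqref{equiv}, its order at $\zeta-1$, for $\zeta$ of large order $p^i$, depends only on $i\bmod e$. Up to a unit of $\RR$, it is therefore a product of powers of $e$ series of the form $\prod_{j\geq0}Q_{i+ej}/p$, where $Q_i$ is the $p^i$-th cyclotomic polynomial in $1+X$. Each of these has degree $v(p/Q_i)=1$. So $\deg\lambda$ is $e(k-1)$ times the average of $\dim J_y$ over $\Qp^\times/q^{\mathbf Z}$. That average is $\dim J-\wh(\sigma)$.
\end{proof}

\begin{coro}\label{pure}
\textup{(i)} If $J$ is irreducible, then $\Delta(\pi)$ is pure of slope $-e\,\delta(\sigma)/\dim J$.

\textup{(ii)} Suppose that $\sigma=I(\tau)$, that no slope is negative, and that $\delta(\sigma')>0$ for every nonzero proper $G$-subrepresentation $\sigma'$. Then $\Delta(\pi)$ is \'etale.
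\end{coro}

\begin{proof}
Theorem \ref{ked} gives (i). For (ii) the total degree is $0$, so it suffices to show $\delta(\sigma(J'))\geq0$ for $T$-stable $J'\neq0,J$. Frobenius reciprocity gives a nonzero map $\sigma\to I(\tau')$, where $\tau'=\sigma_N/J'$.

If this map is injective, it is bijective, by comparing the dimensions of all the $\sigma_y$. Then $\sigma(J')=I(\tau')_c$, whose $\delta$ is a sum of slopes. Otherwise, every nonzero subrepresentation of the kernel has coinvariants $J'$. So $J'$ generates an irreducible proper subrepresentation $\sigma'$. Surjectivity of $\Phi$ for $\sigma'$ gives $\sigma'=\sigma(J')$, and the hypothesis applies.
\end{proof}

\subsection{Bounded linear forms}

We now compare bounded forms with tempered elements. Let $\mathscr N$ be the $\EE^+$-module of linear forms on $\pi^+$ which are bounded on each $H^+$-orbit. The next lemma is a variant of the theorem of Amice--V\'elu and Vishik. It needs no bound on the slopes, because it does not assert uniqueness.

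\begin{lemm}\label{extend}
Every $\ell\in\mathscr N$ is the restriction of a tempered element of $\MM$.
\end{lemm}

\begin{proof}
We have
\begin{equation}\label{subdiv}
\one_{\Zp}x^j\xi=\sum_{r=0}^{q-1}\sum_{i\leq j}\binom ji r^{j-i}q^i\,n(r)t\bigl(\one_{\Zp}x^iu(t)^{-1}\xi\bigr).
\end{equation}
A linear form on all locally polynomial functions $\Zp\to J$ is determined by its values $\theta_j(b,n)(\xi)$ on $n(b)t^n(\one_{\Zp}x^j\xi)$, for $0\leq b<q^n$. The only relations are
\[
\theta_j(b,n)=\sum_r\sum_{i\leq j}\binom ji r^{j-i}R_i\,\theta_i(b+rq^n,n+1),\qquad R_i=q^i\cdot{}^{\mathrm t}u(t)^{-1}.
\]
The form $\ell$ provides bounded families $\theta_j$ for $j\leq k-2$. We construct bounded $\theta_j$ for larger $j$ by induction. Split $J^*$ into a part where $R_j$ is topologically nilpotent and a part where $R_j^{-1}$ is power-bounded. On the first, a geometric series solves the relation. On the second, put $\theta_j(0,0)=0$ and solve successively for $\theta_j(b,n+1)$, taking $\theta_j(b+rq^n,n+1)=0$ for $r\neq0$. Both solutions are bounded.

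Once $\|R_j\|<1$, the relation gives $\sup|\theta_j|\leq\max_{i<j}\|R_i\|\sup|\theta_i|$. So the bound is uniform in $j$. The form therefore extends to a distribution $f\in\MM$, and its translates $f\circ n(b)t^n$ form a bounded set.
\end{proof}

\begin{prop}\label{forms}
Suppose that $\Delta(\pi)$ is pure.
\begin{itemize}
\item[(i)] If its slope is positive, then $\BB(\pi)=0$.
\item[(ii)] If its slope is zero, then $\mathscr N$ is finitely generated over $\EE^+$, and restriction to $J$ identifies $\mathscr N/X\mathscr N$ with $J^*$.
\item[(iii)] If its slope is at most zero and $\wh(\sigma)>0$, then $\pi$ has a nonzero bounded form. If the slope is negative, one can choose it with coefficients vanishing at infinity modulo $Z$.
\end{itemize}
\end{prop}

\begin{proof}
In (i), Lemmas \ref{extend} and \ref{temp}(ii) give $\mathscr N=0$. So a bounded form kills every $t^{-n}\pi^+$.

In the other cases choose $c\in\OO$ such that $c\varphi$ is \'etale, with lattice $\Delta_0$. By Lemma \ref{factor}, some basis of $\MM$ is a basis of $\Delta_0[1/p]$. Hence $\MM_0=\MM\cap\Delta_0$ is commensurable with the $\OO[[X]]$-span of that basis. It is stable under $c^{-1}\psi$, so its elements are tempered. In case (ii), Lemmas \ref{extend} and \ref{temp}(i) show that $\mathscr N$ is a quotient of $\MM_0[1/p]$. Since $J(1)=0$, we have $\MM_0[1/p]/X=\MM/X=J^*$. This proves (ii).

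For (iii), put $\omega=((1+X)^{p^\nu}-1)^{k-1}$ and let $f\in\omega\MM_0$. Then $\varphi^nf\in\MM$ for all $n\geq0$. Indeed, the condition at $\zeta$ follows from \eqref{equiv} if $\zeta^{q^n}$ has order greater than $p^\nu$, and from the vanishing of $\varphi_q^n(\omega)$ otherwise. This says exactly that the extension by zero of $f$ to $\Qp$ defines a linear form $\ell$ on $\pi$.

For $j\leq k-2$, consider $\ell(n(b)t^n(\one_{\Zp}x^j\xi))$. It vanishes unless $n\geq0$ and $b\in\Zp$, because $f$ is supported on $\Zp$ and is divisible by $X^{k-1}$. In the remaining case it is $O(|c|^n)$, uniformly in $b$. These vectors generate $\pi$ under $H$. So $\ell$ is bounded, and its coefficients vanish at infinity if $|c|<1$.

Finally, $\wh(\sigma)>0$ gives a $\zeta$ of order greater than $p^\nu$ with $J(\zeta)\neq\overline L\otimes J$. As $\MM_0$ generates $\MM$, we can choose $f$ with $f(\zeta-1)\neq0$. Then $\ell\neq0$.
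\end{proof}

\subsection{Irreducibility and admissibility}

We can now prove Theorem B.

\begin{theo}\label{algmain}
Suppose either that $\sigma$ satisfies the hypotheses of Corollary \ref{pure}(ii), or that $\sigma$ and $J$ are irreducible with $\delta(\sigma)=0$ and $\wh(\sigma)>0$. Then $\Pi=\BB(\pi)$ contains $\pi$, has finite rank, and is topologically irreducible and admissible.
\end{theo}

\begin{proof}
The module $\Delta(\pi)$ is \'etale, so $\Pi\neq0$. A proper nonzero quotient of $\sigma$, if there is one, has irreducible coinvariants and $\delta<0$. By Proposition \ref{forms}(i), no proper quotient of $\pi$ has a nonzero bounded form. So $\pi$ embeds in every nonzero Banach quotient of $\Pi$.

Let $\Pi^+$ be the closure of $\pi^+$. Its dual $S$ lies in $\mathscr N$, so $\Pi^+$ is $N_0$-admissible. The reductions of the $t^{-n}\Pi^+$ are $H^+$-stable and exhaust $\Pb$. Hence $\Pi$ has finite rank, and Proposition \ref{adm} applies.

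Let $\Pi'$ be a proper closed subrepresentation, and $S'\subset S$ the image of its annihilator. As $J$ embeds in $\Pi/\Pi'$, the module $S'$ surjects onto $J^*=\mathscr N/X\mathscr N$. So $X$ is surjective on $\mathscr N/S'$. This module is therefore finite-dimensional, and $X$ is bijective on it and on its submodule $Q=S/S'$.

The group $\Gamma$ acts semilinearly on $Q$. So the eigenvalues of $1+X$ are permuted by $z\mapsto z^{\alpha(\gamma)}$, and are $p$-power roots of unity. Thus $\varphi_q^i(X)$ is nilpotent on $Q$ for large $i$. Now $\psi:\ell\mapsto\ell\circ t$ is surjective on $Q$, and $X\psi^i=\psi^i\varphi_q^i(X)$. Hence $X$ is nilpotent on $Q$, and $Q=0$.

By the open mapping theorem, $S'=S$ gives a constant $C_0$ with $\|v\|_\Pi\leq C_0\|v\|_{\Pi/\Pi'}$ for $v\in\Pi^+$. By $t$-invariance and density this holds on $\Pi$. So $\Pi'=0$.
\end{proof}

The smooth representations of \cite{BB} are principal series with positive slopes. They are irreducible, or have as only proper nonzero subrepresentation a twist of the Steinberg representation, for which $\delta=(k-2)/2>0$. So the theorem applies to all of them, with no assumption on $\varphi$.

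\begin{proof}[Proof of Theorem B]
If $\sigma_N=0$, then $\delta(\sigma)>0$ and $\pi$ has a nonzero linear form with compactly supported coefficients modulo $Z$. Lemma \ref{decay} gives (iii). Assume now $\sigma_N\neq0$.

A negative slope gives $0\neq\xi\in\pi$ with $\sum_{b<q}n(b)t\xi=c\xi$ and $|c|>1$. Every invariant seminorm kills $\xi$, hence $\pi$. If $\wh(\sigma)=0$, then $G'$ acts trivially, $\sigma$ is finite-dimensional, and $\delta(\sigma)=(1-k/2)\dim\sigma$. This vanishes only for $k=2$, and then $\BB(\pi)=\pi$.

If $\delta(\sigma)\neq0$, then $\sigma$ is not a principal series, so $J$ is irreducible. We conclude by Corollary \ref{pure}(i), Proposition \ref{forms} and Lemma \ref{decay}. The remaining case is Theorem \ref{algmain}, which also gives the corresponding part of Theorem C(i).
\end{proof}

\begin{coro}\label{weil}
Let $\sigma$ be an even Weil representation of the metaplectic double cover of $\SL_2(\Qp)$. Then $\sigma\otimes\Sym^{k-2}L^2$ has an invariant norm if and only if $p$ is odd and $k=2$. Its completion is then topologically irreducible and admissible.
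\end{coro}

\begin{proof}
Over $\overline L$, the irreducible representation $\sigma$ consists of the even functions in $\mathcal C_c^\infty(\Qp)$ \cite{Gel}. The element $n(b)$ multiplies by $\eta(y_0bx^2)$, for some $y_0\neq0$. A lift of $\mathrm{diag}(a,a^{-1})$ sends $F$ to $|a|^{1/2}F(ax)$, up to a root of unity. So $\sigma_N$ is a line of slope $k/2-1/4$. The two slopes of $I(\sigma_N)$ are distinct, so its subrepresentation $\sigma$ is generated by an eigenline of $U_t$ and is defined over a finite extension $L$.

For $y\neq0$, the space $\sigma_y$ is a line if $y/y_0$ is a square, and is zero otherwise. Thus $\wh(\sigma)$ is $1/4$ for odd $p$ and $1/8$ for $p=2$. Accordingly $\delta(\sigma)$ is $(2-k)/4$ or $(5-3k)/8$.
\end{proof}

\section{Locally analytic principal series}\label{an}

In this part $A=A(\tau)$ has weight $m\notin\NN$. We write $J$ for the space of $\tau$, and put $c=\tau(t)^{-1}$, so that $\val(c)=es$. The second half of the $\varphi$-module will come from the behaviour of the functions of $A$ at infinity.

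\subsection{The $\varphi$-module of $A$}\label{anmod}

This paragraph constructs an extension of two pure modules and shows that it is \'etale. For $x\neq0$, let $\kappa(x)$ be the image under $\tau$ of the component in $T$ of $wn(-x)\in NT\overline N$. By $F\mapsto F(wn(-x))$, we identify $A$ with the locally analytic $F:\Qp\to J$ such that $\kappa(x)^{-1}F(x)$ is analytic in $1/x$ near infinity. The action of $TN$ is \eqref{action}, with $u_1(a)=\tau(waw^{-1})$ in place of $u$. We have
\begin{equation}\label{kappa}
u_1(a)\kappa(x/\alpha(a))=\kappa(x)\tau(a).
\end{equation}
In particular $\kappa(qx)=c^2\kappa(x)$, and $\kappa(\beta x)=\beta^m\kappa(x)$ for $\beta\in\alpha(\Gamma)$.

Put $v_{\xi,j}=\one_{\Qp\setminus\Zp}x^{-j}\kappa(x)\xi$ and $v_\xi=v_{\xi,0}$. For $a\in T^+$ and small $b$,
\begin{equation}\label{vxi}
av_\xi=v_{\tau(a)\xi}+\one_{\Zp\setminus\alpha(a)\Zp}\kappa\,\tau(a)\xi,\qquad
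n(b)v_\xi=\sum_{j\geq0}\binom mj(-b)^jv_{\xi,j}.
\end{equation}
None of the binomial coefficients vanishes. So the compactly supported functions and the $n(b)v_\xi$, for small $b$, span a dense subspace of $A$. Let $A^+$ be spanned by $\LA(\Zp,J)$ and the $n(b)v_\xi$ with $b\in\Zp$. It is $H^+$-stable, and $\bigcup t^{-n}A^+$ is dense.

Let $A_0$ be the unit ball of the analytic functions $\Zp\to J$, extended by zero. Since $\PP$ has partitions into arbitrarily small discs, $\OO[G]A_0$ is open. Formula \eqref{subdiv} holds with $u(t)=c$. If $s<0$, it gives $A_0\subset\varpi\OO[G]A_0$, so $\BB(A)=0$. If $s=0$, then $\tau$ is unitary, and the sup norm shows that $\BB(A)\neq0$.

\emph{From now on $s>0$.} By \eqref{subdiv}, we have $A_0\subset A_1+\varpi\OO[G]A_0$ for some $\OO$-module $A_1$ of finite type. We define the norm of $\Pi=\BB(A)$ by $\Theta=\OO[G](A_0+A_1)$. Then $\Pb$ is finitely generated.

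Put $u_2(a)=\varepsilon(\alpha(a))^{-1}\tau(a)$ and $\Delta_i=\Hom((J,u_i),\RR)$. The modules $\Delta_1$ and $\Delta_2$ are pure, of slopes $-es$ and $es$. As $|c|<1$, the function $\kappa$ extends continuously by $\kappa(0)=0$. Choose $y\in\End(J)\otimes\EE$ with $y^\flat(b)=\kappa(-b)$. For $a\in T^+$ put
\[
a*y=u_1(a)\varphi_{\alpha(a)}(y)u_2(a)^{-1},\qquad g_a=y-a*y.
\]
By \eqref{flat} and \eqref{kappa}, $g_a^\flat(b)=\one_{\Zp\setminus\alpha(a)\Zp}(b)\kappa(-b)$. This is locally analytic, so $g_a$ has entries in $\EE^\dagger$, and even in $\EE^+$ for $a\in\Gamma$. Since $g_{aa'}=g_a+a*g_{a'}$, we obtain an action of $T^+$ on $\Delta=\Delta_1\oplus\Delta_2$:
\[
\varphi_a(f_1,f_2)=\bigl(\varphi_af_1,\ \varphi_af_2-(\varphi_af_1)g_a\bigr),\qquad
\psi_a(f_1,f_2)=\bigl(\psi_af_1,\ \psi_a(f_2+f_1g_a)\bigr).
\]

\begin{prop}\label{etale}
The only stable submodules of $\Delta$ are $0$, $\Delta_2$ and $\Delta$. In particular, $\Delta$ is \'etale.
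\end{prop}

\begin{proof}
By Lemma \ref{stable}, any other stable submodule spans over $\Frac\RR$ a graph $\{(f_1,-f_1y')\}$. Stability means that $y'-a*y'=g_a$ for all $a\in T^+$.

For $a\in\Gamma$ and $\beta=\alpha(a)$, this says that $y'-\beta^{m+1}\varphi_\beta(y')$ has no pole. The poles of $y'$ near the boundary thus have finite $\Gamma$-orbits, and are of the form $\zeta-1$. Suppose that one has order $i\geq1$. For $\beta$ close to $1$, the map $\varphi_\beta$ fixes it and multiplies the local parameter $\log(1+X)$ by $\beta$. Hence $\beta^{m+1-i}=1$ for all such $\beta$, and $m=i-1\in\NN$. This is excluded, so $y'$ has entries in $\RR$.

Then $Y=y'^\flat$ is locally analytic on $\Zp$. The equation for $a=t$ reads $Y(b)-c^2\one_{q\Zp}(b)Y(b/q)=g_t^\flat(b)$, so $Y(b)=\kappa(-b)$ for $b\neq0$. The Taylor series of $Y$ at $0$ is thus nonzero and homogeneous of degree $m$. This is again impossible.

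Finally, $\deg\Delta=0$ and $\deg\Delta_2>0$. So no stable submodule has negative slope, and Theorem \ref{ked} shows that $\Delta$ is \'etale.
\end{proof}

\subsection{From bounded forms to $\Delta$ and back}

We now identify $\Pi^*$ with a space of $\psi$-compatible sequences. We let $1+X$ act on $\Pi^*$ by $\ell\mapsto\ell\circ n(-1)$.

\begin{lemm}\label{lift}
For $\ell\in\Pi^*$ there is a unique tempered $f(\ell)=(f_1,f_2)\in\Delta$ such that $f_1$ is the restriction of $\ell$ to $\LA(\Zp,J)$ and $f_2(\xi)^\flat(b)=\ell(n(b)v_\xi)$. The map $f$ is $\EE^+$-linear, $f(\ell\circ a)=\psi_af(\ell)$ for $a\in T^+$, and $f(M)$ is bounded.
\end{lemm}

\begin{proof}
Put $\Delta_2^+=\Hom(J,\RR^+)\subset\Delta_2$. The two conditions define an $\EE^+$-linear map $\bar f:\Pi^*\to\Delta/\Delta_2^+$. By \eqref{vxi}, for any representative $(f_1,f_2)$,
\[
\ell(an(b)v_\xi)=(f_2+f_1g_a)(\tau(a)\xi)^\flat(\alpha(a)b).
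\]
By \eqref{flat}, this gives $\bar f(\ell\circ a)=\psi_a\bar f(\ell)$. Lemma \ref{temp}(ii) gives uniqueness of a tempered lift, and hence its linearity and equivariance.

For existence, consider the maps $f:M\to\Delta$ which lift $\bar f$ and have bounded image. There is one. Indeed, the functions $b\mapsto\ell(n(b)v_\xi)$ are analytic with a uniform radius and a uniform bound, and we may lift them to series in $X^{-1}$. These maps form an affine space under the Fr\'echet space of bounded maps $M\to\Delta_2^+$. It is preserved by the operator
\[
f\longmapsto\Bigl(\ell\mapsto\sum_{b=0}^{q-1}(1+X)^b\varphi\bigl(f(\ell\circ n(b)t)\bigr)\Bigr).
\]
On $\Delta_2^+$ we have $\varphi=c\varphi_q$, so this operator contracts each norm $\sup_M|\cdot|_\rho$ by the factor $|c|<1$. Its fixed point satisfies $\psi((1+X)^{-b}f(\ell))=f(\ell\circ n(b)t)$ for $0\leq b<q$. Iterating, we see that $f(\ell)$ is tempered.
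\end{proof}

Let $(\varprojlim_\psi\Delta)^{\mathrm b}$ be the space of sequences $z=(z_n)_{n\in\mathbf Z}$ with $\psi z_{n+1}=z_n$ which lie in some bounded $\psi$-stable $\OO[[X]]$-submodule of $\Delta$. The group $H$ acts on the right, by $(zt)_n=z_{n-1}$ and, for large $n$, $(z\,n(b))_n=(1+X)^{-q^nb}z_n$.

\begin{theo}\label{iso}
The map $\ell\mapsto(f(\ell\circ t^{-n}))_n$ is an $H$-equivariant bijection $\Pi^*\to(\varprojlim_\psi\Delta)^{\mathrm b}$. In particular, $\Pi\neq0$.
\end{theo}

\begin{proof}
The map is injective because $\bigcup t^{-n}A^+$ is dense. The last assertion follows from the first and Lemma \ref{temp}(iii). For surjectivity, let $\Omega$ be the set of sequences lying in a given bounded $\psi$-stable module. It is $H$-stable.

For $z\in\Omega$ write $z_n=(z_{n,1},z_{n,2})$. We have $z_{n,1}^\flat(b)=c^iz_{n+i,1}^\flat(q^ib)$, which tends to $0$ as $i\to\infty$. So $z_{n,1}$ is a distribution. Define $\ell_z$ on compactly supported functions by $\ell_z(t^{-n}F)=\int F\,dz_{n,1}$, for $F\in\LA(\Zp,J)$. Define it on the $v_{\xi,j}$ by the Taylor expansion at $b=0$
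\[
z_{0,2}(\xi)^\flat(b)=\sum_j\binom mj(-b)^j\ell_z(v_{\xi,j}).
\]
Expanding the formula for $\psi z_0$ at $b=0$ shows that $\ell_{zt}=\ell_z\circ t$ on the span of these functions.

For each $j$, the number $B_j=\sup_{z\in\Omega}|\ell_z(v_{\xi,j})|$ is finite. We have
\[
v_{\xi,j}=c^{-1}q^j\,t^{-1}v_{\xi,j}+\one_{q^{-1}\Zp\setminus\Zp}\,x^{-j}\kappa(x)\xi.
\]
The last function is analytic on discs of a fixed radius, with norm $O(p^{-j})$. Since $|c^{-1}q^j|<1$ for large $j$, we get $B_j=O(p^{-j})$. Thus the $\ell_z$ extend, with a uniform bound, to the Banach space $A_\infty$ of series $\sum_jv_{\xi_j,j}$ with $|\xi_j|p^{-j}\to0$. Now $A$ is the inductive limit of the $t^{-n}(\LA(\Zp,J)\oplus A_\infty)$. By $t$-equivariance and density, the $\ell_z$ extend to continuous forms on $A$, and this family is pointwise bounded.

The forms $\ell_z\circ n(b)$ and $\ell_{z\,n(b)}$ agree on compactly supported functions. For $b,b'$ in a neighbourhood of $0$ independent of $z$, both send $n(b')v_\xi$ to $z_{0,2}(\xi)^\flat(b+b')$. By density they agree for small $b$, and by conjugation by $t$ for all $b$. Hence $z\mapsto\ell_z$ is $H$-equivariant, and $\ell_z$ is a bounded form. Uniqueness in Lemma \ref{lift} gives $f(\ell_z\circ t^{-n})=z_n$.
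\end{proof}

\subsection{Irreducibility and admissibility}\label{anfin}

It remains to finish the proofs of Theorems A and C(i). Put $S=f(M)$. It is a bounded $\OO[[X]]$-module with $\psi(S)=S$. By Lemma \ref{temp}(i), we may scale $\Delta_0$ so that $S\subset\Delta_0$.

\begin{lemm}\label{small}
\textup{(i)} For every $r$, the image of $S$ in $\Delta_0/p^r$ is finitely generated over $\OO[[X]]$.

\textup{(ii)} For $v\in A^+$, the supremum of $|\ell(v)|$ over the $\ell\in M$ with $f(\ell)\in p^r\Delta_0$ tends to $0$ as $r\to\infty$.
\end{lemm}

\begin{proof}
The set $S$ is bounded for some $|\cdot|_{\rho_1}$. So its coefficients of sufficiently negative index are divisible by $p^r$, which gives (i). For (ii), $|\ell(v)|$ is at most a constant times $|f(\ell)|_\rho$, for some $\rho\in(\rho_1,1)$. Apply convexity between $\rho_1$ and $1$.
\end{proof}

\begin{prop}
The representation $\Pi$ is infinite-dimensional and has finite rank. Hence Proposition \ref{adm} applies to it.
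\end{prop}

\begin{proof}
The module $S$ is nonzero and torsion-free over $\OO[[X]]$, so $\Pi$ is infinite-dimensional. We know that $\Pb$ is finitely generated. After applying a power of $t$, any finite subset of $\Pb$ is represented by vectors $v_i\in A^+$. Choose $r$ such that $|\ell(v_i)|<1$ whenever $\ell\in M$ and $f(\ell)\in p^r\Delta_0$. This condition on $\ell$ is preserved by $H^+$. So such an $\ell$ kills the $H^+$-span of the $v_i$ in $\Pb$. The dual of that span is therefore a quotient of the image of $S$ in $\Delta_0/p^r$, and is finitely generated over $\OO[[X]]$.
\end{proof}

\begin{prop}
Every proper closed $TN$-stable subspace $\Pi'$ of $\Pi$ is fixed by $N$. If $\tau$ is genuine, then $\Pi'=0$.
\end{prop}

\begin{proof}
Let $M'\subset M$ be the annihilator of $\Pi'$, and $S'=f(M')$. This is a nonzero $\OO[[X]]$-module stable under the $\psi_a$. So it lies in the $\OO[[X]]$-span of $\varphi_a(S')$ for every $a$. By counting dimensions, $\EE^\dagger S'$ is $\varphi$-stable and $\RR S'$ is a stable submodule. The determinants of $\varphi$ on $\Delta_0\cap\EE^\dagger S'$ and on the quotient of $\Delta_0$ by it are integral, and their product is a unit. So $\deg\RR S'=0$, and Proposition \ref{etale} gives $\RR S'=\Delta$. Choose $l\geq0$ with $p^l\Delta_0\subset\OO^\dagger S'$.

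Fix $r$. As $\OO^\dagger/p^r=(\OO/p^r)((X))$, Lemma \ref{small}(i) gives $X^jp^lS\subset S'+p^r\Delta_0$ for some $j$. For large $i$ we have $\varphi_q^i(X)\in(X^j,p^r)$, so we may replace $X^j$ by $\varphi_q^i(X)$. Applying $\psi^i$ yields
\[
p^lXS\subset S'+p^r\Delta_0\qquad\text{for all }r.
\]

Let $\ell\in M$ and $\ell_1=p^l(\ell\circ n(1)-\ell)$. For $n\geq0$, the element $f(\ell_1\circ t^{-n})$ lies in $p^lXS$. So for every $r$ there is $\ell'\in M'$ with $f((\ell_1-\ell')\circ t^{-n})\in p^r\Delta_0$. By Lemma \ref{small}(ii) and the density of $\bigcup t^{-n}A^+$, the form $\ell_1$ is a weak limit of elements of $M'$. So it kills $\Pi'$. Hence $n(1)$ fixes $\Pi'$, and by conjugation so does $N$.

If $\Pi'\neq0$, then $\Pb$ has a nonzero $N$-fixed vector. Its stabilizer is open and contains $N$. It therefore contains a lift of an antidiagonal matrix, then $\overline N$, and so $G'$. This is impossible when $\tau$ is genuine, provided that the character of $\mu\cap G'$ is nontrivial modulo $\varpi$. In general, apply the same argument to the reductions of the vector modulo every $\varpi^r$. It shows that the vector itself is fixed by $G'$, which is impossible.
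\end{proof}

\begin{thebibliography}{CDP14}

\bibitem[AKS13]{AKS} E. Assaf, D. Kazhdan, E. de Shalit, \emph{Kirillov models and the Breuil--Schneider conjecture for $\GL_2(F)$}, arXiv:1302.3060.

\bibitem[Ber02]{Be1} L. Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. 148 (2002).

\bibitem[Ber08]{Be2} L. Berger, \emph{\'Equations diff\'erentielles $p$-adiques et $(\varphi,N)$-modules filtr\'es}, Ast\'erisque 319 (2008).

\bibitem[BB10]{BB} L. Berger, C. Breuil, \emph{Sur quelques repr\'esentations potentiellement cristallines de $\GL_2(\Qp)$}, Ast\'erisque 330 (2010); arXiv:math/0601545.

\bibitem[BZ76]{BZ} J. Bernstein, A. Zelevinsky, \emph{Representations of the group $\GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976).

\bibitem[Col10a]{Co1} P. Colmez, \emph{La s\'erie principale unitaire de $\GL_2(\Qp)$}, Ast\'erisque 330 (2010).

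\bibitem[Col10b]{Co2} P. Colmez, \emph{$(\varphi,\Gamma)$-modules et repr\'esentations du mirabolique de $\GL_2(\Qp)$}, Ast\'erisque 330 (2010).

\bibitem[Col10c]{Co3} P. Colmez, \emph{Repr\'esentations de $\GL_2(\Qp)$ et $(\varphi,\Gamma)$-modules}, Ast\'erisque 330 (2010).

\bibitem[CDP14]{CDP} P. Colmez, G. Dospinescu, V. Pa\v{s}k\=unas, \emph{The $p$-adic local Langlands correspondence for $\GL_2(\Qp)$}, Camb. J. Math. 2 (2014).

\bibitem[Eme05]{Em1} M. Emerton, \emph{$p$-adic $L$-functions and unitary completions of representations of $p$-adic reductive groups}, Duke Math. J. 130 (2005).

\bibitem[Eme08]{Em2} M. Emerton, \emph{On a class of coherent rings, with applications to the smooth representation theory of $\GL_2(\Qp)$ in characteristic $p$}, preprint, 2008.

\bibitem[Gel76]{Gel} S. Gelbart, \emph{Weil's representation and the spectrum of the metaplectic group}, Lecture Notes in Math. 530, Springer, 1976.

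\bibitem[KS23]{KS} E. Kaplan, D. Szpruch, \emph{A note on the representation theory of central extensions of reductive $p$-adic groups}, Comm. Algebra 51 (2023).

\bibitem[KdS12]{KdS} D. Kazhdan, E. de Shalit, \emph{Kirillov models and integral structures in $p$-adic smooth representations of $\GL_2(F)$}, J. Algebra 353 (2012).

\bibitem[Ked04]{K1} K. Kedlaya, \emph{A $p$-adic local monodromy theorem}, Ann. of Math. 160 (2004).

\bibitem[Ked08]{K2} K. Kedlaya, \emph{Slope filtrations for relative Frobenius}, Ast\'erisque 319 (2008).

\bibitem[Kis06]{Kis} M. Kisin, \emph{Crystalline representations and $F$-crystals}, in Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006.

\bibitem[MW95]{MW} C. M{\oe}glin, J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge University Press, 1995.

\bibitem[Mor14]{Mor} S. Morra, \emph{Multiplicity theorems modulo $p$ for $\GL_2(\Qp)$}, Math. Z. 276 (2014).

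\bibitem[Pa\v{s}09]{Pas} V. Pa\v{s}k\=unas, \emph{On some crystalline representations of $\GL_2(\Qp)$}, Algebra Number Theory 3 (2009).

\bibitem[Pes14]{Pes} L. Peskin, \emph{A classification of the irreducible admissible genuine mod $p$ representations of the metaplectic cover of $p$-adic $\SL(2)$}, arXiv:1412.0741.

\bibitem[ST02]{ST} P. Schneider, J. Teitelbaum, \emph{Banach space representations and Iwasawa theory}, Israel J. Math. 127 (2002).

\bibitem[Wit22a]{W1} R. Witthaus, \emph{The mod-$p$ representation theory of the metaplectic cover of $\GL_2(\Qp)$}, arXiv:2208.12478.

\bibitem[Wit22b]{W2} R. Witthaus, \emph{A mod-$p$ metaplectic Montr\'eal functor}, arXiv:2208.12479.

\end{thebibliography}
\end{document}
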